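\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{On large deviations for Gibbs measures, mean energy and Markov's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Berman's Large Deviation Principle
(LDP) for Gibbs measures whose Hamiltonians have a macroscopic mean energy.
Its only probabilistic ingredients are Markov's inequality and the law of
large numbers. At zero temperature the approximation hypothesis must be read
with measures of finite entropy, as in the original proof: we show that this
condition is necessary and sufficient, and that absolute continuity is not
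enough. The same local method gives short proofs of Berman's two theorems at
negative temperature.
\end{abstract}

\maketitle

\section{Introduction}

Fix a compact metrizable space $X$, a Borel probability measure $\mu_0$ on
$X$ and symmetric measurable Hamiltonians
$H^{(N)}:X^N\to\,]-\infty,\infty]$. Write $P_N:=\mu_0^{\otimes N}$. The
\emph{Gibbs measure} at inverse temperature $\beta_N$ is
\[
e^{-\beta_NH^{(N)}}P_N/Z_{N,\beta_N},\qquad
Z_{N,\beta_N}:=\int_{X^N}e^{-\beta_NH^{(N)}}dP_N .
\]
The \emph{empirical measure} $\delta_N:=\frac1N\sum_{i=1}^N\delta_{x_i}$ maps
$X^N$ to the space $Y:=\mathcal P(X)$ of probability measures, which is
compact and metrizable in the weak topology. We study the measures
\[
\gamma_N:=(\delta_N)_*\bigl(e^{-\beta_NH^{(N)}}P_N\bigr)
\]
on $Y$. They satisfy a \emph{Large Deviation Principle (LDP)} with
\emph{speed} $r_N$ and \emph{rate functional} $I:Y\to\,]-\infty,\infty]$ if
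$I$ is lower semi-continuous (lsc) and
\[
\limsup_{N\to\infty}\frac{\log\gamma_N(\mathcal F)}{r_N}\le-\inf_{\mathcal F}I,
\qquad
\liminf_{N\to\infty}\frac{\log\gamma_N(G)}{r_N}\ge-\inf_GI
\]
for all closed sets $\mathcal F$ and open sets $G$.

Extending the variational method of Messer--Spohn \cite{ms}, Berman \cite{b}
obtained such an LDP from hypotheses on the mean energy alone. This covers,
for example, Coulomb gases and the vortex model. The purpose of this note is to
\begin{itemize}
\item prove his main result, \cite[Theorem 1.1]{b}, directly, without quoting
any theorem of large deviation theory;
\item identify the exact hypothesis needed at zero temperature;
\item apply the same method at negative temperature.
\end{itemize}
The proof of the main result is complete in Sections
\ref{sub:notation}--\ref{sub:main} and uses nothing that comes later.
References to \cite{b} are to the arXiv version.

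\subsection{Hypotheses}

The \emph{entropy} of $\mu\in Y$ is $D(\mu):=\int\log f\,d\mu$ if
$\mu=f\mu_0$, and $D(\mu):=\infty$ if $\mu$ has no density. For a symmetric
probability measure $\mu^{(N)}$ on $X^N$, let $D^{(N)}(\mu^{(N)})$ be $1/N$
times its entropy relative to $P_N$, and set
\[
E^{(N)}(\mu^{(N)}):=\frac1N\int H^{(N)}d\mu^{(N)},\qquad
\Gamma_N:=(\delta_N)_*\mu^{(N)} .
\]
The hypotheses of \cite{b} relate this \emph{mean energy} to a functional
$E:Y\to\,]-\infty,\infty]$.
\begin{itemize}
\item (H1) $E^{(N)}(\mu^{\otimes N})\to E(\mu)$ whenever $E(\mu)<\infty$, and
$E(\mu_0)<\infty$.
\item (H2) If $\Gamma_N\to\Gamma$ weakly, then
$\liminf E^{(N)}(\mu^{(N)})\ge\int E\,d\Gamma$.
\item (H3) Each $\mu$ with $E(\mu)<\infty$ is a weak limit of measures
$\mu_j\ll\mu_0$ with $E(\mu_j)\to E(\mu)$.
\item (H4) If $E^{(N)}(\mu^{(N)})$ and $D^{(N)}(\mu^{(N)})$ are bounded from
above, then $E^{(N)}(\mu^{(N)})\to\int E\,d\Gamma$ along any subsequence for
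which $\Gamma_N\to\Gamma$.
\end{itemize}
We need to distinguish H3 from the form in which it is used in \cite{b}:
\begin{itemize}
\item (H3*) H3 holds with $D(\mu_j)<\infty$ for all $j$.
\end{itemize}

\subsection{Large deviation results}

Set $F_\beta:=E+D/\beta$ for $0<\beta<\infty$, and $F_\infty:=E$.

\begin{thm}\label{thm:main}
Assume H1 and H2, and let $0<\beta_N\to\beta\in\,]0,\infty]$. If
$\beta=\infty$, assume also H3*. Then $\gamma_N$ satisfies an LDP with speed
$\beta_NN$ and rate functional $F_\beta$. The laws of $\delta_N$ under the
Gibbs measures satisfy an LDP with the same speed and rate functional
$F_\beta-\inf F_\beta$.
\end{thm}

For $\beta<\infty$ this is exactly \cite[Theorem 1.1]{b}. For $\beta=\infty$
that theorem is stated with H3, but its proof needs approximants of finite
entropy (see the proof of \cite[Lemma 2.9]{b}). We do not prove the statement
with the literal H3, because it is false. The next result shows this, and shows
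that H3* is the weakest possible correction.

\begin{prop}\label{prop:zero}
Consider the LDP for $\gamma_N$ with speed $\beta_NN$ and rate functional $E$.
\begin{itemize}
\item[(a)] It can fail for $\beta_N=N$ although H1, H2 and H3 hold.
\item[(b)] Under H1 and H2, it holds for every sequence $\beta_N\to\infty$ if
and only if H3* holds.
\item[(c)] Under H1, H2 and H3, there are numbers $b_N\ge1$ such that it holds
whenever $\beta_N/b_N\to\infty$.
\end{itemize}
\end{prop}

The distinction does not affect the mean field models of \cite{b}. Given
symmetric lsc functions $W_m:X^m\to\,]-\infty,\infty]$, these are defined by
\begin{equation}\label{eq:finite}
\begin{gathered}
H^{(N)}:=\sum_{m=1}^L\frac1{N^{m-1}}
\sum_{i_1,\dots,i_m\text{ distinct}}W_m(x_{i_1},\dots,x_{i_m}),\\
E(\mu):=\sum_{m=1}^L\int W_m\,d\mu^{\otimes m}.
\end{gathered}
\end{equation}

\begin{cor}\label{cor:finite}
For the Hamiltonians \eqref{eq:finite}, the LDP for $\gamma_N$ in Theorem
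\ref{thm:main} holds when $0<\beta<\infty$, and under H3 also when
$\beta=\infty$. So does the LDP for the Gibbs measures, provided that
$F_\beta\not\equiv\infty$.
\end{cor}

To allow negative temperatures, set $I_\beta:=\beta E+D$ on $\{D<\infty\}$ and
$I_\beta:=\infty$ elsewhere. The following is \cite[Theorem 1.3]{b}.

\begin{thm}\label{thm:neg}
Assume H1 and H4, and let $\beta_0<0$. These two statements are equivalent:
\begin{itemize}
\item[(i)] for each $\beta>\beta_0$ there is a constant $C_\beta$ with
$Z_{N,\beta}\le C_\beta^N$ for large $N$;
\item[(ii)] for each $\beta>\beta_0$ the measures $\gamma_N$, with
$\beta_N=\beta$, satisfy an LDP with speed $N$ and rate functional $I_\beta$.
\end{itemize}
\end{thm}

Our proof needs only a local consequence of H4. Checking that consequence
directly gives \cite[Theorem 1.5]{b}, with lower semi-continuity of the
interaction relaxed to a lower bound.

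\begin{thm}\label{thm:pair}
Let $W$ be a symmetric Borel function on $X^2$, bounded from below, such that
$\sup_x\int e^{-\beta_0W(x,y)}d\mu_0(y)<\infty$ for some $\beta_0<0$. Then
(i) and (ii) hold for $H^{(N)}=\frac1N\sum_{i\ne j}W(x_i,x_j)$ and
$E(\mu)=\int W\,d\mu^{\otimes2}$.
\end{thm}

\subsection{Relations to earlier proofs}

The first proof of Theorem \ref{thm:main} in \cite{b} takes place on
$\mathcal P(\mathcal P(X))$. It combines the Gibbs variational principle, a
lower bound for the limiting mean entropy, Gamma-convergence, Legendre duality
and Bryc's inverse Varadhan lemma. Garc\'ia-Zelada \cite{gz}, building on
\cite{dlr}, independently gave a streamlined proof, valid on Polish spaces.
It uses the variational principle, the same entropy bound and the equivalence
of the Laplace principle with the LDP. A second proof in
\cite[Section 3.1]{b} replaces the entropy bound by Sanov's theorem, and keeps
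the variational principle and Bryc's lemma.

The proof below uses none of these results, and Sanov's theorem on $X$ comes
out as the case $H^{(N)}=0$. Its outline is that of the classical proofs of
the theorems of Cram\'er and Sanov \cite{dz}. The upper bound is localized as
in \cite[Section 3.1]{b}. The lower bound is a change of measure, and here the
closest work is that of Liu--Wu \cite[Section 3.1]{lw}. They treat Hamiltonians
of finite order, for which $H^{(N)}/N$ concentrates by the law of large numbers
for $U$-statistics. The observation that handles general Hamiltonians is that
concentration is unnecessary. For $a>E(\mu)$ it suffices that the event
$H^{(N)}\le Na$ has $\mu^{\otimes N}$-probability bounded away from zero, and
Markov's inequality gives this from the mean energy alone.

At negative temperature we use a quasi-continuity property of the kind
introduced by Bodineau--Guionnet \cite{bg} for vortex systems. It replaces the
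Orlicz space duality and the estimates on marginals in the proof of
\cite[Theorem 1.5]{b}.

\section{Proofs of the large deviation results}

\subsection{Notation}\label{sub:notation}

Neighborhoods are open, and $b/\infty:=0$ for real $b$. We use two standard
facts. First, a bounded Borel function on a compact metric space is, almost
everywhere for a given finite measure, the limit of a uniformly bounded
sequence of continuous functions. Second, if $x_1,x_2,\dots$ are independent
with law $\mu$, then $\delta_N\to\mu$ almost surely. This is the law of large
numbers applied to a countable dense subset of $C^0(X)$.

\subsection{Preliminaries}

The two lemmas below are classical \cite{dz}; the second is Chernoff's bound
combined with the Donsker--Varadhan formula. We include their proofs.

\begin{lem}\label{lem:local}
Let $r_N\to\infty$ and let $I:Y\to\,]-\infty,\infty]$ be any function. The LDP
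for $\gamma_N$ follows from these two properties:
\begin{itemize}
\item (UB) if $c<I(\mu)$, then $\limsup r_N^{-1}\log\gamma_N(U)\le-c$ for some
neighborhood $U$ of $\mu$;
\item (LB) if $I(\mu)<\infty$, then
$\liminf r_N^{-1}\log\gamma_N(G)\ge-I(\mu)$ for every neighborhood $G$ of $\mu$.
\end{itemize}
\end{lem}

\begin{proof}
The bound for open sets is (LB). If $\mathcal F$ is closed and
$c<\inf_{\mathcal F}I$, then finitely many of the sets $U$ cover $\mathcal F$,
which gives the bound for closed sets. Finally, (LB) applied at the points of
$U$ shows that $I\ge c$ on $U$, so $I$ is lsc.
\end{proof}

\begin{lem}\label{lem:entropy}
If $b<D(\mu)$, then $\mu$ has a neighborhood $U$ such that
$P_N(\delta_N\in U)\le e^{-Nb}$ for all $N$.
\end{lem}

\begin{proof}
There is a bounded Borel function $u$ with
\begin{equation}\label{eq:u}
\int u\,d\mu>b+\log\int e^u\,d\mu_0 .
\end{equation}
Indeed, if $\mu_0(S)=0<\mu(S)$ for some $S$, take $u=k1_S$ with $k$ large. If
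$\mu=f\mu_0$, take $\log f$ truncated at $\pm k$ with $k$ large: then
$\int e^ud\mu_0\le1+e^{-k}$, while $\int u\,d\mu\to D(\mu)$ as $k\to\infty$.
By bounded approximation $(\mu+\mu_0)$-almost everywhere, we may take $u$
continuous. The measures that satisfy \eqref{eq:u} in place of $\mu$ then form
a neighborhood $U$ of $\mu$. When $\delta_N\in U$, the product
$\prod_ie^{u(x_i)}$ exceeds $e^{Nb}$ times its $P_N$-mean. Now apply Markov's
inequality.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sub:main}

\subsubsection*{Step 1: H2 for single configurations}
If $a<E(\mu)$, then $\mu$ has a neighborhood $U$ such that
\begin{equation}\label{eq:energy}
H^{(N)}\ge Na\quad\text{on }\{\delta_N\in U\},\text{ for all large }N.
\end{equation}
Otherwise there are configurations $x^{(N)}$, for infinitely many $N$, with
$\delta_N(x^{(N)})\to\mu$ and $H^{(N)}(x^{(N)})<Na$. For the remaining $N$
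choose any configurations with $\delta_N(x^{(N)})\to\mu$. The uniform measures
on the permutations of $x^{(N)}$ then violate H2, with $\Gamma=\delta_\mu$.

Finitely many such neighborhoods cover $Y$, so $H^{(N)}\ge-CN$ for some $C$
and all large $N$. Adding $CN$ to $H^{(N)}$ and $C$ to $E$, we may assume that
$H^{(N)}\ge0$. Then $E\ge0$ by H1.

\subsubsection*{Step 2: the upper bound}
Given $c<F_\beta(\mu)$, choose real numbers $a<E(\mu)$ and $b<D(\mu)$ with
$a+b/\beta>c$. Let $U$ be the intersection of the neighborhoods in
\eqref{eq:energy} and Lemma \ref{lem:entropy}. For large $N$,
\[
\gamma_N(U)\le e^{-\beta_NNa}P_N(\delta_N\in U)\le e^{-\beta_NNa-Nb}.
\]
This proves (UB).

\subsubsection*{Step 3: the lower bound}
Let $\mu=f\mu_0$ have finite energy and entropy, and let $G$ be a neighborhood
of $\mu$. Take $a>E(\mu)$ and $b>D(\mu)$, and set
\[
A_N:=\Bigl\{\delta_N\in G,\quad\prod_{i=1}^Nf(x_i)\le e^{Nb},\quad
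H^{(N)}\le Na\Bigr\}.
\]
Under $\mu^{\otimes N}$ the first two conditions hold with probability tending
to $1$, by the law of large numbers for $\delta_N$ and for
$\log f\in L^1(\mu)$. By Markov's inequality and H1, the third fails with
probability at most
\[
E^{(N)}(\mu^{\otimes N})/a\longrightarrow E(\mu)/a<1 .
\]
Hence $\liminf\mu^{\otimes N}(A_N)>0$. Since $\mu^{\otimes N}\le e^{Nb}P_N$ on
$A_N$,
\[
\gamma_N(G)\ge e^{-\beta_NNa}P_N(A_N)\ge
e^{-\beta_NNa-Nb}\mu^{\otimes N}(A_N).
\]
Letting $N\to\infty$, and then $a\downarrow E(\mu)$ and $b\downarrow D(\mu)$,
gives (LB) at $\mu$.

If $\beta<\infty$, this covers all $\mu$ with $F_\beta(\mu)<\infty$. If
$\beta=\infty$ and $E(\mu)<\infty$, apply it to the measures $\mu_j$ in H3*,
which eventually lie in $G$, and let $j\to\infty$.

Lemma \ref{lem:local} now gives the LDP for $\gamma_N$. Applied to the set
$Y$, the LDP gives $(\beta_NN)^{-1}\log Z_{N,\beta_N}\to-\inf F_\beta$. This
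limit is finite, since $0\le\inf F_\beta\le E(\mu_0)$. Dividing $\gamma_N$ by
$Z_{N,\beta_N}$ proves the statement about the Gibbs measures. \qed

\subsection{Proof of Proposition \ref{prop:zero}}

(a) Let $\mu_0$ be Lebesgue measure on $X=[0,1]$. Define an absolutely
continuous probability measure $\sigma$ by $\sigma([0,t])=(1-\log t)^{-1/6}$.
Choose closed balls $B_N\subset Y$ centered at $\sigma$, with radii tending to
zero so slowly that $\sigma^{\otimes N}(\delta_N\in B_N)\to1$. Set
\[
A_N:=\{\delta_N\in B_N,\ \min_ix_i\le e^{-N^3}\},\qquad
H^{(N)}:=-N1_{A_N},\qquad E:=-1_{\{\sigma\}} .
\]

Since $N\sigma([0,e^{-N^3}])\to\infty$, we have $\sigma^{\otimes N}(A_N)\to1$.
For $\mu\ne\sigma$ the law of large numbers gives $\mu^{\otimes N}(A_N)\to0$.
Thus H1 holds. If $\Gamma_N\to\Gamma$ and $B$ is a closed ball centered at
$\sigma$, then
\[
\liminf E^{(N)}(\mu^{(N)})\ge-\limsup\Gamma_N(B)\ge-\Gamma(B),
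\]
and shrinking $B$ gives H2. For H3, approximate $\sigma$ by itself, and any
other measure by absolutely continuous measures different from $\sigma$.

Now let $\beta_N=N$. As $P_N(A_N)\le Ne^{-N^3}$, the positive measure
$e^{-\beta_NH^{(N)}}P_N-P_N$ has mass at most $Ne^{N^2-N^3}\to0$. So
$Z_{N,\beta_N}\to1$, whereas the LDP would give
$N^{-2}\log Z_{N,\beta_N}\to1$. The LDP for the Gibbs measures fails too:
under them $\delta_N\to\mu_0$ in probability, although $E-\inf E=1$ near
$\mu_0$.

\smallskip
(b) Sufficiency is Theorem \ref{thm:main}. For necessity (compare \cite{b2} for
Coulomb and Riesz gases), let $E(\mu)<\infty$ and let $B$ be a closed ball
centered at $\mu$. We claim that
\[
m:=\inf\{E(\nu):\nu\in B,\ D(\nu)<\infty\}\le E(\mu).
\]
Suppose instead that $E(\mu)<a<m$. For each integer $k\ge1$ we have $F_k\ge m$
on $B$. By Theorem \ref{thm:main} there are $N_1<N_2<\cdots$ such that
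\[
\int_{\{\delta_N\in B\}}e^{-kH^{(N)}}dP_N\le e^{-kNa}\qquad(N\ge N_k).
\]
Taking $\beta_N=k$ for $N_k\le N<N_{k+1}$ contradicts the lower bound of the
LDP on the interior of $B$. This proves the claim. Shrinking $B$ gives
$\mu_j\to\mu$ of finite entropy with $\limsup E(\mu_j)\le E(\mu)$. The rate
functional $E$ is lsc, so H3* follows.

\smallskip
(c) By H3, and since $Y$ has a countable base, there are measures
$\nu_l=f_l\mu_0$, $l\ge1$, of finite energy such that
$\inf_GE=\inf\{E(\nu_l):\nu_l\in G\}$ for all open $G$. Choose $b_N\ge1$ with
\[
\nu_l^{\otimes N}\Bigl(\prod_if_l(x_i)>e^{Nb_N}\Bigr)\le1/N\qquad(l\le N).
\]
If $\beta_N/b_N\to\infty$, then Step 3 with $b_N$ in place of $b$ proves (LB)
at each $\nu_l$, and hence everywhere. Steps 1 and 2 are unchanged. \qed

\subsection{Proof of Corollary \ref{cor:finite}}

The proof of Theorem \ref{thm:main} used H2 only through \eqref{eq:energy},
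and $E(\mu_0)<\infty$ only to ensure that $F_\beta\not\equiv\infty$. The
convergence in H1 follows from Fubini's theorem. Given $a<E(\mu)$, monotone
convergence provides continuous functions $V_m\le W_m$ whose energy functional
$E_V$ satisfies $E_V(\mu)>a$. Since $E_V$ is continuous and
$H^{(N)}/N\ge E_V(\delta_N)-O(1/N)$, we obtain \eqref{eq:energy}.

Finally, H3 implies H3* by the truncation in \cite[Section 2]{gz}. If $f\mu_0$
has finite energy, then the normalizations of $\min(f,k)\mu_0$ have finite
entropy. By dominated convergence they tend to $f\mu_0$ and their energies
tend to $E(f\mu_0)$. \qed

\subsection{Proof of Theorem \ref{thm:neg}}\label{sub:neg}

A rate functional is bounded from below on the compact space $Y$, so (ii)
implies (i). Assume (i). We first establish the following quasi-continuity
property:
\begin{itemize}
\item (Q) If $D(\mu)<\infty$, then $E(\mu)<\infty$, and for all
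$\epsilon,M>0$ there is a neighborhood $U$ of $\mu$ such that, for large $N$,
\[
P_N\bigl(\delta_N\in U,\ |H^{(N)}/N-E(\mu)|>\epsilon\bigr)\le2e^{-MN}.
\]
\end{itemize}
Note that Theorem \ref{thm:main} with $H^{(N)}=0$ gives
\begin{equation}\label{eq:sanov}
P_N(\delta_N\in U)\ge e^{-N(D(\mu)+\epsilon)}
\end{equation}
for every neighborhood $U$ of $\mu$, every $\epsilon>0$ and all large $N$.

Let $J\subset[-\infty,\infty]$ be a closed interval. Suppose that, along a
subsequence, there are balls $U_N$ shrinking to $\mu$ such that the sets
$A_N:=\{\delta_N\in U_N,\ H^{(N)}/N\in J\}$ satisfy $P_N(A_N)\ge e^{-MN}$. The
conditioned measures $\mu^{(N)}:=P_N(\,\cdot\mid A_N)$ are symmetric, with
$D^{(N)}(\mu^{(N)})\le M$ and $\Gamma_N\to\delta_\mu$. Their mean energies lie
in $J$. They are also bounded from above, since for $0<t<-\beta_0$ Jensen's
inequality gives
\[
e^{tNE^{(N)}(\mu^{(N)})}\le\int e^{tH^{(N)}}d\mu^{(N)}\le e^{MN}C_{-t}^N .
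\]
Taking $\mu^{(N)}=P_N$ outside the subsequence, we deduce from H4 that
$E(\mu)$ is finite and belongs to $J$.

If $D(\mu)<\infty$, then by \eqref{eq:sanov} such balls exist for
$J=[-\infty,\infty]$ and $M=D(\mu)+1$. Hence $E(\mu)<\infty$. They cannot
exist, for any $M$, when $J=[-\infty,E(\mu)-\epsilon]$ or
$J=[E(\mu)+\epsilon,\infty]$. This proves (Q).

It remains to show that (i) and (Q) imply (ii). Fix $\beta>\beta_0$ and
conjugate exponents $p,q\in\,]1,\infty[$ with $p\beta>\beta_0$. By (i) and
H\"older's inequality there is a constant $C$ such that, for large $N$ and all
measurable $A$,
\[
\int_Ae^{-\beta H^{(N)}}dP_N\le e^{CN}P_N(A)^{1/q}.
\]
If $D(\mu)=\infty$, this and Lemma \ref{lem:entropy} give (UB). If
$D(\mu)<\infty$, split $\{\delta_N\in U\}$ into the exceptional set of (Q) and
its complement. By Lemma \ref{lem:entropy} and \eqref{eq:sanov}, every
sufficiently small neighborhood $U$ of $\mu$ satisfies, for large $N$,
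\begin{align*}
\gamma_N(U)&\le e^{-N(\beta E(\mu)-|\beta|\epsilon)}e^{-N(D(\mu)-\epsilon)}
+2e^{N(C-M/q)},\\
\gamma_N(U)&\ge e^{-N(\beta E(\mu)+|\beta|\epsilon)}
\bigl(e^{-N(D(\mu)+\epsilon)}-2e^{-MN}\bigr).
\end{align*}
Taking $M$ large and $\epsilon$ small gives (UB) and (LB), and Lemma
\ref{lem:local} applies. \qed

\subsection{Proof of Theorem \ref{thm:pair}}

By the last part of Section \ref{sub:neg}, it suffices to verify (i) and (Q).
We may assume that $W\ge0$. Put $t:=-\beta_0$ and
$K:=\sup_x\int e^{tW(x,y)}d\mu_0(y)\ge1$. For a tuple
$\alpha\in\{1,\dots,N\}^k$, set
\[
S_\alpha:=\sum_{j\notin\alpha}\max_{i\in\alpha}W(x_i,x_j).
\]
Bounding a maximum of exponentials by their sum, and integrating first over
the $x_j$ with $j\notin\alpha$, we get
\begin{equation}\label{eq:rows}
\int e^{tS_\alpha}dP_N\le(kK)^N .
\end{equation}
Since $H^{(N)}$ is the average of $S_1,\dots,S_N$, convexity gives
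$Z_{N,\beta}\le Z_{N,\beta_0}\le K^N$, as in \cite{b}. This is (i).

Let $\mu=f\mu_0$ have finite entropy. Integrating Young's inequality
$tWf\le f\log f+e^{tW}$ in one variable shows that
$tE(\mu)\le D(\mu)+K<\infty$. Fix $\epsilon,M>0$ and write
$\langle R\rangle_N:=N^{-2}\sum_{i\ne j}R(x_i,x_j)$, so that
$H^{(N)}/N=\langle W\rangle_N$.

We first discard the large values of $W$. Set $c_k:=(M+1+\log(kK))/t$ and fix
$k$ with $2c_k/k\le\epsilon$. By \eqref{eq:rows} and Markov's inequality,
outside a set of measure $(N+N^k)e^{-(M+1)N}$ we have $S_j\le Nc_1$ for all $j$
and $S_\alpha\le Nc_k$ for all $k$-tuples $\alpha$. For such a configuration,
each set $B_j:=\{i\ne j:W(x_i,x_j)>T\}$ has at most $Nc_1/T$ elements. Average
$S_\alpha$ over all $k$-tuples. In its $j$th term keep only the tuples with one
entry in $B_j$ and all other entries outside $B_j\cup\{j\}$. For large $T$ and
$N$ this gives
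\[
c_k\ge k\Bigl(1-\frac{c_1}T-\frac1N\Bigr)^{k-1}\langle W1_{W>T}\rangle_N
\ge\frac k2\langle W1_{W>T}\rangle_N .
\]
Thus $\langle W1_{W>T}\rangle_N\le\epsilon$. Fix such a $T$, large enough that
also $\int W1_{W>T}\,d\mu^{\otimes2}\le\epsilon$.

The bounded part is treated by continuous approximation, as in \cite{lw}. Let
$\lambda:=(3M+\log2)/\epsilon$. Choose a continuous $V$ such that
$R:=|W1_{W\le T}-V|$ satisfies $\int R\,d\mu^{\otimes2}\le\epsilon$ and
$\int e^{\lambda R}dP_2\le2$. Put $n:=\lfloor N/2\rfloor\ge N/3$. Following
Hoeffding \cite{h}, bound $n\langle R\rangle_N$ by the average of
$\sum_{l=1}^nR(x_{\pi(2l-1)},x_{\pi(2l)})$ over all permutations $\pi$. Each
such sum has independent terms, so convexity and Markov's inequality give
\[
P_N(\langle R\rangle_N>\epsilon)\le2^ne^{-\lambda n\epsilon}\le e^{-MN}.
\]
Finally, $|\langle V\rangle_N-\int V\,d\mu^{\otimes2}|\le\epsilon$ when $N$ is
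large and $\delta_N$ lies in a small neighborhood $U$ of $\mu$. Altogether, for
large $N$ we have $|\langle W\rangle_N-E(\mu)|\le5\epsilon$ on
$\{\delta_N\in U\}$, outside a set of measure at most $2e^{-MN}$. This is (Q).
\qed

\section{Concluding remarks}

\subsection{Weaker hypotheses}

Step 1 applies H2 only to symmetrized single configurations. This is the
hypothesis H2' of \cite{b}, so Section \ref{sub:main} also proves
\cite[Theorem 3.1]{b}, with H3* at zero temperature. The variant in
\cite[Remark 2.10]{b}, where $F_\beta$ is assumed to Gamma-converge to $E$ as
$\beta\to\infty$, is covered as well: its recovery sequences provide the
approximants in H3*.

\subsection{Gamma-convergence of the Hamiltonians}

Omit the condition on $f$ from the set $A_N$ in Step 3. The same argument then
shows that $A_N$ is non-empty for large $N$, for every $\mu$ of finite energy,
every neighborhood $G$ of $\mu$ and every $a>E(\mu)$. Together with
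\eqref{eq:energy}, this says that $H^{(N)}/N$ Gamma-converges to $E$. We thus
recover \cite[Corollary 1.6]{b} without passing through an LDP, and without H3,
which is noted in \cite{b} to be dispensable there.

\begin{thebibliography}{9}

\bibitem{b} R.~J. Berman, \emph{On large deviations for Gibbs measures, mean
energy and Gamma-convergence}, arXiv:1610.08219; Constr. Approx. 48 (2018),
3--30.

\bibitem{b2} R.~J. Berman, \emph{Priors leading to well-behaved Coulomb and
Riesz gases versus zeroth-order phase transitions -- a potential-theoretic
characterization}, arXiv:1811.10249.

\bibitem{bg} T. Bodineau and A. Guionnet, \emph{About the stationary states of
vortex systems}, Ann. Inst. H. Poincar\'e Probab. Statist. 35 (1999), 205--237.

\bibitem{dz} A. Dembo and O. Zeitouni, \emph{Large deviations techniques and
applications}, 2nd ed., Springer, 1998.

\bibitem{dlr} P. Dupuis, V. Laschos and K. Ramanan, \emph{Large deviations for
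configurations generated by Gibbs distributions with energy functionals
consisting of singular interaction and weakly confining potentials}, Electron.
J. Probab. 25 (2020), no. 46.

\bibitem{gz} D. Garc\'ia-Zelada, \emph{A large deviation principle for
empirical measures on Polish spaces: Application to singular Gibbs measures on
manifolds}, arXiv:1703.02680.

\bibitem{h} W. Hoeffding, \emph{Probability inequalities for sums of bounded
random variables}, J. Amer. Statist. Assoc. 58 (1963), 13--30.

\bibitem{lw} W. Liu and L. Wu, \emph{Large deviations for empirical measures of
mean-field Gibbs measures}, arXiv:1804.02071.

\bibitem{ms} J. Messer and H. Spohn, \emph{Statistical mechanics of the
isothermal Lane--Emden equation}, J. Statist. Phys. 29 (1982), 561--578.

\end{thebibliography}

\end{document}
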